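\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Pricing the Agent's Wait:\\ A Short Proof of the Multiplier Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Theorem 1 of Saeedi, Shen and Shourideh (2024), which characterizes engagement-maximizing disclosure by a Lagrange multiplier on the agent's incentive constraints. One application of the Hahn--Banach theorem produces the multiplier on the whole time axis. If it grows too fast, we hold it constant after a suitable date. The proof covers different priors and general discounting, and it needs no sequence of approximating problems. As a supplement, we verify the optimal policies for both orderings of patience with a single linear differential equation.
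\end{abstract}

\section{Introduction}

An expert who is paid for attention would like to withhold what he knows, but his audience stays only if the wait is worthwhile. \citet{SSS}, henceforth SSS, express this conflict as a convex program with one incentive constraint per date. Their Theorem 1 says that a policy is optimal exactly when it satisfies the first-order conditions of a Lagrangian. Their results on gradual disclosure and on catering to the agent's bias rest on it.

The hard part is the existence of the multiplier. Discounting drives the slack in the constraints to zero, so the usual interiority condition fails. SSS therefore solve finite-horizon problems with a multiplier theorem in $L^\infty$, estimate the growth of those multipliers (their Lemma 5), extract a convergent subsequence, and pass to the limit with Berge's theorem.

We replace this construction with two observations. First, it is enough to perturb the constraints by continuous functions of bounded support. A policy with positive slack at each date can absorb any such perturbation, even if the slack tends to zero. The Hahn--Banach theorem then gives a multiplier for all dates at once, and positivity makes it a measure. Second, if that measure is too large for the Lagrangian to converge, its tail can be discarded. The complete argument is in Appendix \ref{app:thm}. It uses no compactness in function spaces, no growth estimate and no derivative of the agent's payoff.

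We also give a short verification of Propositions 1--4 of SSS, which describe the optimal policies. This part is independent of the proof of the theorem.

\paragraph*{Related Literature}
The model, the theorem and the optimal policies are due to SSS. We also borrow their change of clock, their exponentially decaying test policy and, in the supplement, their differential equation for the multiplier. The closest other result is the duality theorem of \citet{KSZ}, who allow much more general states and payoffs under a common prior. They assume a compact time interval on which information is strictly valuable at every date. With exponential discounting, that assumption fails once the date $t=\infty$ is added. \citet{KS} study engagement with additive waiting costs by primal methods.

Our tools are classical. For multipliers obtained from a sublinear functional, see \citet{Simons}, and for algebraic interiority in place of topological interiority, see \citet{Rock}. The first-order conditions on a cone are those of \citet{Luen}. \citet{Rust} studies when multipliers on infinitely many incentive constraints can be represented by a sequence, and \citet{MM} use cumulated multipliers as a state variable. Our choice of the cutoff date borrows the idea of F.~Riesz's rising sun lemma. What is new is the way these tools are combined for this problem.

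Section \ref{sec:model} states the theorem, Section \ref{sec:ex} gives an example, and Section \ref{sec:bias} describes the optimal policies. Proofs are in the Appendix.

\section{The General Model}\label{sec:model}

A principal (he) chooses when to disclose a state $\omega\in\{0,1\}$ to an agent (she). Their priors on $\omega=1$ are $\mu_P,\mu_A\in(0,1)$, and $\ell=\frac{\mu_A}{1-\mu_A}\frac{1-\mu_P}{\mu_P}$. If the agent leaves at date $t$ with belief $\mu$, she receives $D(t)v(\mu)$, where $D(t)=e^{-\delta t}$ and $\delta=\delta_A>0$. The principal receives $u(t)$. In SSS, $u(t)=(1-e^{-\delta_Pt})/\delta_P$ with $\delta_P>0$. We allow any bounded, continuous, nondecreasing $u$ with $u(0)=0$.

\begin{assumption}
The function $v:[0,1]\to(0,\infty)$ is strictly convex, differentiable and symmetric about $1/2$.
\end{assumption}

This is the assumption of SSS. We normalize $v(0)=v(1)=1$, which only rescales the multiplier.

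Let $G_\omega(t)$ be the principal's probability that the state is $\omega$ and is still undisclosed at $t$. It is convenient to use the agent's weights:
\[
x=(G_0,\ell G_1),\qquad p=(1-\mu_P,\ell\mu_P),\qquad b=(1,1/\ell),\qquad |x|=x_0+x_1 .
\]
A \emph{policy} is a member of the cone $X$ of nonincreasing functions $x:[0,\infty)\to\R^2_+$. No continuity is imposed. Absent disclosure, the agent's belief is $x_1/|x|$, and her gain from learning the state is
\[
\varphi(x)=|x|\bigl(1-v(x_1/|x|)\bigr),\qquad \varphi(0)=0 .
\]
The principal's payoff and the slack in the incentive constraint at $t$ are
\[
J(x)=\int_0^\infty b\cdot x\,du,\qquad
H_x(t)=D(t)\varphi(x(t))-\int_t^\infty |x(r)|\,\delta D(r)\,dr .
\]
Call $x\in X$ \emph{feasible} if $x(0)=p$ and $H_x(t)\ge0$ for all $t$. The program of SSS is
\begin{equation}\tag{P}\label{P}
V=\sup\{J(x): x\text{ feasible}\}.
\end{equation}

\subsection{Solving the Model}

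A \emph{multiplier} is a nonnegative, nondecreasing, right-continuous function $\Lambda$ on $[0,\infty)$. We identify it with the measure that gives $[0,t]$ mass $\Lambda(t)$, so an atom at $0$ is allowed. With a price $\lambda\in\R^2$ for the initial condition, the Lagrangian is
\begin{align}
L(x)&=J(x)+\int H_x\,d\Lambda-\lambda\cdot x(0)\label{L1}\\
&=\int b\cdot x\,du+\int D\,\varphi(x)\,d\Lambda-\int |x|\,\Lambda\,\delta D\,dt-\lambda\cdot x(0).\label{L2}
\end{align}
The second line follows from Fubini's theorem, which also gives $\int\Lambda\,\delta D\,dt=\int D\,d\Lambda$. All these integrals converge if $x$ has bounded support, or if $\int D\,d\Lambda<\infty$. The Gateaux derivative in the direction $h\in X$ is
\[
\partial L(x;h)=\lim_{\varepsilon\downarrow0}\frac{L(x+\varepsilon h)-L(x)}{\varepsilon}.
\]

\begin{thm}[Theorem 1 of SSS]\label{thm}
\leavevmode
\begin{enumerate}
\item[(i)] There are a multiplier $\Lambda$ with $\int D\,d\Lambda<\infty$ and a vector $\lambda\in\R^2_+$ such that every solution $x^*$ of \eqref{P} satisfies
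\begin{equation}\label{foc}
\int H_{x^*}\,d\Lambda=0,\qquad \partial L(x^*;x^*)=0,\qquad \partial L(x^*;h)\le0\quad\text{for all }h\in X.
\end{equation}
\item[(ii)] Conversely, a feasible $x^*$ that satisfies \eqref{foc} for some multiplier $\Lambda$ and some $\lambda$ solves \eqref{P}. Here $\int D\,d\Lambda$ may be infinite, and the inequality is needed only for $h$ with bounded support and $h(0)=p$.
\end{enumerate}
\end{thm}

We use the Lagrangian that SSS use in their appendix. The display in their main text omits $\lambda$, and without it \eqref{foc} would force $V=0$. The first condition in \eqref{foc} is complementary slackness, which they include in the definition of $\Lambda$. Feasibility is implicit in their converse and cannot be dropped: the infeasible policy $x\equiv p$ satisfies \eqref{foc} with $\Lambda=0$ and $\lambda=u(\infty)b$.

\subsection{Other Forms of Discounting}

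The appendix of SSS treats a more general problem. The principal's payoff is the exit time $T\in[0,\overline T]$, with $\overline T<\infty$. The agent's discount factor $\widetilde D(T)$ is continuous, strictly decreasing and positive before $\overline T$. Theorem \ref{thm} contains this case. Normalize $\widetilde D(0)=1$, and put $t=-\delta^{-1}\log\widetilde D(T)$ and $u(t)=T$.

If $\widetilde D(\overline T)=0$, this change of clock turns their problem into \eqref{P}. Otherwise $\overline T$ corresponds to a finite date $\bar t$, and we set $u=\overline T$ after $\bar t$. Their policies are then those that vanish after $\bar t$. Cutting a policy off at $\bar t$ preserves its payoff and, by \eqref{cut} below, its feasibility. So their solutions solve \eqref{P}, and (i) applies. The proof of (ii) also applies, with $n=\bar t$.

\section{A Simplified Example}\label{sec:ex}

The weight $D$ in the condition $\int D\,d\Lambda<\infty$ cannot be removed. Take exponential discounting with $\delta_P<\delta$, let $\mu_P=\mu_A=1/2$, and put $c=1-v(1/2)$. By Proposition \ref{prop:P} below, the solution is $x^*(t)=e^{-\gamma t}p$ with $\gamma=\delta(1-c)/c$.

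Suppose that a bounded $\Lambda$ satisfied \eqref{foc}. Homogeneity and concavity would give $L(x^*)=0$ and $L\le0$. Now $L(x^*)$ is the average of $L(p\one_{[0,t]})$ under the density $\gamma e^{-\gamma t}$. Hence $L(p\one_{[0,t]})=0$ for almost every $t$. Subtracting this from the same equation at a date tending to infinity gives
\[
\frac{e^{-\delta_Pt}}{\delta_P}=\int_t^\infty\Lambda\,\delta D\,dr-c\int_{(t,\infty)}D\,d\Lambda\le\Lambda(\infty)e^{-\delta t},
\]
which fails for large $t$. So every multiplier has infinite total mass here.\footnote{The limiting argument in SSS asserts that the limit multiplier is a finite measure. The example shows that this step needs to be changed. Their theorem is unaffected.} This is why we test the multiplier first against functions of bounded support, and deal with its tail afterwards.

\section{Catering to the Bias}\label{sec:bias}

Now let $u(t)=(1-e^{-\delta_Pt})/\delta_P$ and $\beta=1-\delta_P/\delta$. At belief $\mu$, the partial derivatives of $\varphi$ are
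\[
\Delta_0(\mu)=1-v(\mu)+\mu v'(\mu),\qquad \Delta_1(\mu)=1-v(\mu)-(1-\mu)v'(\mu).
\]
Both are continuous. By strict convexity, $\Delta_0$ increases strictly from $\Delta_0(0)=0$, $\Delta_1$ decreases strictly to $\Delta_1(1)=0$, and
\begin{equation}\label{tangent}
\varphi(x)\le\Delta_0(\mu)x_0+\Delta_1(\mu)x_1,\quad\text{with equality iff } x_1=\mu|x|.
\end{equation}

Up to interchanging the states, the policies found by SSS belong to one family. For $\mu_A\le m_1\le m_2\le1$, the policy $x[m_1,m_2]$ has three phases, some of which may be empty.
\begin{enumerate}
\item Nothing is disclosed before the date $t_1$ defined by
\begin{equation}\label{t1}
e^{\delta t_1}v(\mu_A)=1-\frac{\mu_A}{m_1}\bigl(1-v(m_1)\bigr).
\end{equation}
At $t_1$, state $0$ is disclosed with the probability that moves the belief to $m_1$.
\item On $[t_1,t_2)$ only state $0$ is disclosed. Thus $x=p_1\bigl(\frac{1-\mu}{\mu},1\bigr)$, and the belief rises from $m_1$ to $m_2$ according to
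\begin{equation}\label{belief}
\mu'=\delta\,\mu\,v(\mu)/\Delta_0(\mu).
\end{equation}
\item If $m_2<1$, both states are disclosed from $t_2$ on, at the constant rate $\delta v(m_2)/(1-v(m_2))$. If $m_2=1$, then $x=0$ from $t_2$ on, and we put $\mu(t)=1$.
\end{enumerate}
The function $(1-v(m))/m$ has derivative $-\Delta_0(m)/m^2<0$. So $t_1\ge0$, with equality iff $m_1=\mu_A$. The right side of \eqref{belief} is positive and continuous on $[\mu_A,1]$, so $t_2<\infty$.

These policies can be verified date by date, without ironing. Uniqueness below is up to a null set of dates.

\begin{lem}\label{lem}
The policy $x^*=x[m_1,m_2]$ is feasible. Let $\kappa>0$ be continuous and piecewise $C^1$, with $\int e^{-\delta_Pt}\kappa\,dt<\infty$, and put
\[
\eta=\kappa'/\delta+\beta\kappa,\qquad \sigma_\omega=b_\omega-\kappa+\eta\,\Delta_\omega(\mu(t)).
\]
Then $x^*$ is the unique solution of \eqref{P} if the following hold almost everywhere.
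\begin{enumerate}
\item[(a)] Before $t_1$, $\eta=0$ and $\sigma_0,\sigma_1>0$.
\item[(b)] After $t_1$, $\eta\ge0$, with strict inequality where $x^*\ne0$, and $x^*_\omega(t)$ maximizes $\sigma_\omega(t)y$ over $y\in[0,p_\omega]$ for each $\omega$.
\end{enumerate}
\end{lem}

\subsubsection*{More Patient Agent}

Interchanging the states if necessary, we may assume $\ell\le1$.

\begin{prop}[Propositions 1 and 3 of SSS]\label{prop:A}
If $\delta_P>\delta$ and $\ell\le1$, the unique solution is $x[m_1,1]$ for some $m_1\in[\mu_A,1]$. Moreover, $m_1=1$ iff $\ell=1$.
\end{prop}

With a common prior, everything is therefore disclosed at the date when $e^{-\delta t}=v(\mu_A)$. With different priors, the second phase has positive length.

\subsubsection*{More Patient Principal}

Let $\beta>0$. The function
\[
g(\mu)=1-\beta\Delta_0(\mu)-\ell\bigl(1-\beta\Delta_1(\mu)\bigr)
\]
is strictly decreasing. Multiplying $g(\mu_A)$ by $\mu_P(1-\mu_A)$ shows that
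\[
g(\mu_A)\ge0\iff \mu_P\ge\mu_A+\frac{\mu_A(1-\mu_A)v'(\mu_A)}{v(\mu_A)+\delta_P/(\delta-\delta_P)} .
\]
The right side is the steady-state frontier of SSS. Interchanging the states reverses the inequality, so we may assume that it holds.

\begin{prop}[Propositions 2 and 4 of SSS]\label{prop:P}
If $\delta_P<\delta$ and $g(\mu_A)\ge0$, the unique solution is $x[\mu_A,m_2]$, where $m_2$ is the largest $\mu\in[\mu_A,1]$ with $g(\mu)\ge0$.
\end{prop}

So state $0$ is disclosed until beliefs reach the frontier or the agent becomes certain. With a common prior, $g=-\beta v'$ and $m_2=1/2$.

\section{Conclusion}

The multiplier theorem for engagement follows from one separation argument and one cutoff. Separation works because each date, taken alone, can be given slack. The cutoff works because the principal's payoff is bounded and the agent's outside option is positive. Neither step requires knowing the optimal policy.

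\begin{thebibliography}{99}
\bibitem[Koh and Sanguanmoo(2022)]{KS} Koh, A. and S. Sanguanmoo (2022): ``Attention Capture,'' arXiv:2209.05570.
\bibitem[Koh, Sanguanmoo and Zhong(2024)]{KSZ} Koh, A., S. Sanguanmoo and W. Zhong (2024): ``Persuasion and Optimal Stopping,'' arXiv:2406.12278.
\bibitem[Luenberger(1969)]{Luen} Luenberger, D. G. (1969): \emph{Optimization by Vector Space Methods}, Wiley.
\bibitem[Marcet and Marimon(2019)]{MM} Marcet, A. and R. Marimon (2019): ``Recursive Contracts,'' \emph{Econometrica}, 87, 1589--1631.
\bibitem[Rockafellar(1974)]{Rock} Rockafellar, R. T. (1974): \emph{Conjugate Duality and Optimization}, SIAM.
\bibitem[Rudin(1987)]{RCA} Rudin, W. (1987): \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill.
\bibitem[Rudin(1991)]{FA} Rudin, W. (1991): \emph{Functional Analysis}, 2nd ed., McGraw-Hill.
\bibitem[Rustichini(1998)]{Rust} Rustichini, A. (1998): ``Lagrange Multipliers in Incentive-Constrained Problems,'' \emph{Journal of Mathematical Economics}, 29, 365--380.
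\bibitem[Saeedi, Shen and Shourideh(2024)]{SSS} Saeedi, M., Y. Shen and A. Shourideh (2024): ``Getting the Agent to Wait,'' arXiv:2407.19127.
\bibitem[Simons(2007)]{Simons} Simons, S. (2007): ``The Hahn--Banach--Lagrange Theorem,'' \emph{Optimization}, 56, 149--169.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm}}\label{app:thm}

Let $C_c$ be the space of continuous functions on $[0,\infty)$ with bounded support. We use two textbook facts.
\begin{itemize}
\item \emph{Hahn--Banach.} A real-valued sublinear function on a real vector space dominates a linear one \citep[Theorem 3.2]{FA}.
\item \emph{Riesz.} A positive linear functional on $C_c$ is integration against a Borel measure that is finite on bounded sets \citep[Theorem 2.14]{RCA}.
\end{itemize}

\begin{proof}
The function $\varphi$ is the perspective of $1-v$, so it is continuous, concave and positively homogeneous. Also $\varphi(p)>0$ and $0\le\varphi(x)\le c|x|$, where $c=1-v(1/2)<1$. It follows that $\varphi$ is superadditive and nondecreasing. Hence $H_x$ and $L(x)$ are superadditive and positively homogeneous in $x$. For nonincreasing $\theta\ge0$, the bound $\theta(r)\le\theta(t)$ for $r\ge t$ gives
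\begin{equation}\label{cut}
H_{\theta x}\ge\theta H_x .
\end{equation}

\medskip\noindent\emph{Step 1: there are $\Lambda$ and $\lambda\ge0$ such that $\lambda\cdot p\le V$ and $L(x)\le0$ for all $x\in X$ of bounded support.}

Let $X_c$ consist of the continuous policies of bounded support. For $(z,y)\in C_c\times\R^2$, define
\[
q(z,y)=\inf\bigl\{\alpha V-J(x):\ \alpha\ge0,\ x\in X_c,\ H_x\ge z,\ x(0)+y\le\alpha p\bigr\}.
\]
Admissible pairs $(\alpha,x)$ always exist. For large $\gamma$, the policy $\bar x(t)=e^{-\gamma t}p$ has
\[
H_{\bar x}(t)=e^{-(\delta+\gamma)t}\Bigl(\varphi(p)-\frac{\delta|p|}{\delta+\gamma}\Bigr)>0 .
\]
By \eqref{cut}, we can take $x=\theta\bar x$, with $\theta\in C_c$ nonincreasing and large on the support of $z$, and then take $\alpha$ large.

Next, $q(0,0)=0$. Indeed, suppose $H_x\ge0$ and $x(0)\le\alpha p$. Raising the single value $x(0)$ to $\alpha p$ preserves $H_x\ge0$ and $J(x)$, so $J(x)\le\alpha V$. Equality holds for $\alpha=0$, $x=0$.

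Admissible pairs can be added and scaled. Adding a fixed pair that is admissible for $(-z,-y)$ shows that $q(z,y)>-\infty$. Thus $q$ is real-valued and sublinear, and it dominates a linear functional. This functional is positive, because $\alpha=0$, $x=0$ gives $q(z,y)\le0$ when $z\le0$ and $y\le0$. By the Riesz theorem, there are a multiplier $\Lambda$ and $\lambda\ge0$ with
\[
\int z\,d\Lambda+\lambda\cdot y\le q(z,y).
\]
Since $q(0,p)\le V$, we get $\lambda\cdot p\le V$. For $x\in X_c$ we have $H_x\in C_c$ and $q(H_x,-x(0))\le-J(x)$, so $L(x)\le0$.

Any $x\in X$ that vanishes after a date $T$ is a bounded pointwise limit of members of $X_c$ that vanish after $T+1$. To see this, interpolate $x$ linearly on increasing finite grids in $[0,T+1]$ that contain the endpoints, and whose union is dense and contains every jump of $x$. Bounded convergence in \eqref{L2} gives $L(x)\le0$.

\medskip\noindent\emph{Step 2: we can arrange that $\int D\,d\Lambda<\infty$ and $L\le0$ on all of $X$.}

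If $\int D\,d\Lambda$ is already finite, then $L(x)=\lim_nL(x\one_{[0,n]})\le0$. Suppose it is infinite. Put $\Lambda_n(t)=\Lambda(\min\{t,n\})$, $B=\max\{b_0,b_1\}$ and
\[
f_n(t)=Bu(t)+c\int_{[0,t]}D\,d\Lambda_n-\int_0^t\Lambda_n\,\delta D\,dr .
\]
Then $f_n(0)\ge0$, while $f_n(\infty)=Bu(\infty)-(1-c)\int_{[0,n]}D\,d\Lambda$ is negative for large $n$. Fix such an $n$. The function $f_n$ is right-continuous and jumps only upward, so it attains its maximum at a finite date $s$. With $N=\max\{n,s\}$, we have
\begin{equation}\label{sun}
f_N(t)-f_N(s)\le f_n(t)-f_n(s)\le0\qquad\text{for } t\ge s .
\end{equation}
The first inequality is an identity if $s\le n$. If $s>n$, it holds because $\Lambda_N$ and $\Lambda_n$ are constant on $[s,\infty)$ and $\Lambda_N\ge\Lambda_n$.

Let $L_N$ be the Lagrangian for $(\Lambda_N,\lambda)$, and let $x\in X$. Split the integrals in \eqref{L2} at $s$. Up to $s$ we have $\Lambda_N=\Lambda$, and after $s$ we use $b\cdot x\le B|x|$ and $\varphi(x)\le c|x|$. This gives
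\[
L_N(x)\le L(x\one_{[0,s]})+\int_{(s,\infty)}|x|\,df_N .
\]
The first term is nonpositive by Step 1. The second is nonpositive by \eqref{sun}, since on $(s,\infty)$ the nonincreasing function $|x|$ is a nonnegative mixture of indicators of intervals with left endpoint $s$. So we may replace $\Lambda$ by the bounded multiplier $\Lambda_N$.

\medskip\noindent\emph{Step 3: necessity.}
If $x^*$ solves \eqref{P}, then
\[
0\ge L(x^*)=(V-\lambda\cdot p)+\int H_{x^*}\,d\Lambda,
\]
and both terms on the right are nonnegative. Hence $\int H_{x^*}\,d\Lambda=0$ and $L(x^*)=0$. Homogeneity gives $\partial L(x^*;x^*)=L(x^*)=0$. For $h\in X$, the derivative $\partial L(x^*;h)$ exists by concavity, and it is nonpositive because $L(x^*+\varepsilon h)\le0=L(x^*)$. This proves (i).

\medskip\noindent\emph{Step 4: sufficiency.}
Let $x^*$ be feasible and satisfy \eqref{foc}. Since $\int H_{x^*}\,d\Lambda=0$, formula \eqref{L1} is finite at multiples of $x^*$, and at $x^*+\varepsilon h$ for $h$ of bounded support. Homogeneity gives $0=\partial L(x^*;x^*)=J(x^*)-\lambda\cdot p$. Take any feasible $x$ and put $h=x\one_{[0,n]}$. By \eqref{cut}, $H_h\ge0$. By superadditivity,
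\[
J(h)-\lambda\cdot p\le L(h)\le\partial L(x^*;h)\le0 .
\]
Letting $n\to\infty$ yields $J(x)\le J(x^*)$. This proves (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lem}}

\begin{proof}
For a policy $x$, let $w(t)=\delta\int_t^\infty e^{-\delta(r-t)}|x(r)|\,dr$. This is the only bounded, locally absolutely continuous solution of $w'=\delta(w-|x|)$, and $H_x=D\,(\varphi(x)-w)$.

\emph{Feasibility.} On $[t_1,\infty)$ the function $\varphi(x^*)$ is bounded and continuous. By \eqref{belief} and the rate in the third phase, its derivative is $-\delta|x^*|v(\mu)=\delta(\varphi(x^*)-|x^*|)$. So $w^*=\varphi(x^*)$ there. Equation \eqref{t1} then says that $w^*(0)=\varphi(p)$. On $[0,t_1]$ we get $w^*(t)=|p|\bigl(1-e^{\delta t}v(\mu_A)\bigr)\le\varphi(p)$. Thus $H_{x^*}\ge0$, with equality at $0$ and on $[t_1,\infty)$.

\emph{Optimality.} Put $\Lambda=\kappa e^{(\delta-\delta_P)t}/\delta$. This multiplier has an atom $\kappa(0)/\delta$ at $0$ and density $\eta e^{(\delta-\delta_P)t}\ge0$, and $\int D\,d\Lambda<\infty$. For feasible $x$, use \eqref{L2}, then \eqref{tangent}, then $0\le x\le p$:
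\begin{align*}
J(x)\le J(x)+\int H_x\,d\Lambda
&=\frac{\kappa(0)\varphi(p)}{\delta}+\int e^{-\delta_Pt}\bigl[b\cdot x-\kappa|x|+\eta\,\varphi(x)\bigr]dt\\
&\le\frac{\kappa(0)\varphi(p)}{\delta}+\int e^{-\delta_Pt}\,\sigma\cdot x\,dt\\
&\le\frac{\kappa(0)\varphi(p)}{\delta}+\int e^{-\delta_Pt}\,\sigma\cdot x^*\,dt .
\end{align*}
Every inequality is an equality at $x=x^*$.

\emph{Uniqueness.} Any other solution $x$ also gives equality throughout. Let $\tau=t_2$ if $m_2=1$, and $\tau=\infty$ otherwise. Then $w(0)=\varphi(p)$, and $x=p$ almost everywhere before $t_1$. Almost everywhere on $(t_1,\tau)$, we have $x_1=\mu(t)|x|$ and $w=\varphi(x)=(1-v(\mu(t)))|x|$. Hence $w$ and $w^*$ solve the same linear initial value problem on $[0,\tau)$, and $x=x^*$ almost everywhere on that interval. If $\tau<\infty$, then $w(\tau)=w^*(\tau)=0$, so $x=0$ afterwards.
\end{proof}

\subsection{Proof of Propositions \ref{prop:A} and \ref{prop:P}}

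\begin{proof}
In both cases, let $K$ solve the linear equation
\begin{equation}\label{K}
\mu v(\mu)K'(\mu)=\bigl(1-\beta\Delta_0(\mu)\bigr)K(\mu)-1,\qquad K(m_2)=\frac{b_1}{1-\beta\Delta_1(m_2)},
\end{equation}
on $[\mu_A,m_2]$, and set $\kappa(t)=K(\mu(t))$ on $[t_1,t_2]$. By \eqref{belief}, on that interval $\eta=(\kappa-1)/\Delta_0$, which means $\sigma_0=0$. Since $x_1^*=p_1$ in the second phase, Lemma \ref{lem} requires only $\eta>0$ and $\sigma_1\ge0$ there. We check these and extend $\kappa$ to the other phases.

\medskip\noindent\emph{More patient agent ($\beta<0$).}
Take $m_2=1$, so that $K(1)=b_1\ge1$. Let $m_1$ be the largest point of $[\mu_A,1]$ where $K=1$, or $\mu_A$ if there is none. Then $m_1=1$ iff $\ell=1$. On $(m_1,1]$ we have $K>1$, so $K'>0$ by \eqref{K}. In the second phase, therefore, $1<\kappa\le b_1$, which gives $\eta>0$ and $\sigma_1\ge0$.

Outside $[t_1,t_2]$, continue $\kappa$ by $\kappa'=(\delta_P-\delta)\kappa$. Then $\eta=0$ there, $\kappa$ is strictly increasing, and $e^{-\delta_Pt}\kappa$ is integrable. If $t_1>0$, then $\kappa(t_1)=1$, so $\sigma_0,\sigma_1>0$ before $t_1$. After $t_2$ we have $\kappa>b_1\ge b_0$, so $\sigma_0,\sigma_1<0$, and $x^*=0$. Lemma \ref{lem} applies.

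\medskip\noindent\emph{More patient principal ($\beta>0$).}
Here $m_1=\mu_A$ and $t_1=0$. Both numbers $1-\beta\Delta_\omega(m_2)$ are positive. If $m_2=1$, this follows from $\Delta_1(1)=0$ and $g(1)\ge0$. If $m_2<1$, then $g(m_2)=0$, so they have the same sign, and their average with weights $1-m_2$ and $m_2$ is $1-\beta(1-v(m_2))>0$.

Thus $k=1/(1-\beta\Delta_0)$ is positive and increasing on $[\mu_A,m_2]$, and $g(m_2)\ge0$ says that $K(m_2)\ge k(m_2)$. By \eqref{K}, $K'$ has the sign of $K-k$. If $K<k$ at some point, then $K-k$ would keep decreasing up to $m_2$, a contradiction. Hence $K\ge k>0$ and $K'\ge0$. In the second phase this gives $\eta\ge\beta\kappa>0$, and
\[
\sigma_1\ge b_1-\kappa\bigl(1-\beta\Delta_1(m_2)\bigr)\ge b_1-K(m_2)\bigl(1-\beta\Delta_1(m_2)\bigr)=0 .
\]
After $t_2$, keep $\kappa=K(m_2)$. Then $\eta=\beta\kappa>0$, $\sigma_1=0$ and $\sigma_0=1-K(m_2)/k(m_2)\le0$. The last inequality is an equality unless $m_2=1$, in which case $x^*=0$. Lemma \ref{lem} applies again.
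\end{proof}

\end{document}
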